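# Differential Calculi on Commuting Coordinates and the Quantum Affine Transformation Group in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the differential calculi with homogeneous quadratic relations on $n$ commuting coordinates, for every $n$, under one open non-degeneracy condition. The Yang–Baxter equation is not assumed. Each calculus is described by a tree of rational normal scrolls, and its commutation matrix is given by an explicit recursion. We then find which of them occur as first order terms of flat deformations of the de Rham complex. These are labelled forests built from four kinds of blocks, and each is integrated to a calculus with the classical number of forms in all degrees. Finally, we determine the calculi which are covariant under the quantum affine transformation group.

## 1 Introduction

Quantum groups arise as symmetries of spaces whose coordinates obey quadratic relations [1], and Wess and Zumino showed how to differentiate on such spaces [2]. Their calculus is fixed by a matrix $C$ which moves a coordinate past a differential. The consistency conditions are usually met by taking for $C$ a Hecke matrix, that is, a solution of the Yang–Baxter equation (YBE) with a quadratic minimal polynomial.

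The deformation need not be visible in the coordinates. Aizawa and Sato [3] introduced the quantum affine transformation group (QATG), whose matrix elements satisfy $ab=qba$. They found that it acts on a plane whose coordinates commute although the differentials do not anticommute, and they constructed two covariant calculi on that plane. They also pointed to higher dimensions and several parameters as further problems.

Calculi of this kind leave the algebra of functions untouched and replace derivatives by difference operators. As far as we know, they have been classified only in low dimension. Borowiec, Kharchenko and Oziewicz treated two variables [4, 5]. Baehr, Dimakis and Müller-Hoissen treated relations with constant coefficients in at most three variables [6]. Skryabin found all Hecke matrices for three commuting coordinates, by a method special to that dimension [7]. For general $n$ there are examples, notably the standard and Cremmer–Gervais matrices at suitable parameters [8, 9]. The related problem of compatible associative products was studied by Odesskii and Sokolov [10].

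In this paper the dimension is arbitrary, and neither the YBE nor the Hecke condition is imposed. We assume instead that the calculus is *separable*, an open condition defined in §2 and satisfied by the two calculi just mentioned. Our aims are 1) to find all separable calculi (Theorem 1), 2) to find all separable first order terms of flat deformations of the de Rham complex, and to integrate them (Theorem 2), 3) to decide which calculi are QATG covariant (Theorem 3). The key observation is that a calculus defines a projective variety of minimal degree, so that the classical theory of such varieties [11, 12] applies.

In §2 we recall the consistency conditions and read them geometrically. The classification is carried out in §3. Higher order forms are the subject of §4, and covariance is the subject of §5. We end in §6 with a summary and the questions left open. The ground field is $\mathbb C$.

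## 2 Calculi on Commuting Coordinates

Let $V=\mathbb C^n$ and $\mathcal A=\mathbb C[x^1,\dots,x^n]$. We consider the relations

$$x^ix^j=x^jx^i,\qquad x^i\,dx^j=C^{ij}_{kl}\,dx^k\,x^l=dx^j\,x^i+M^{ij}_{kl}\,dx^k\,x^l .\tag{2.1}$$

Thus $C=P+M$, where the permutation matrix $P$ gives the classical calculus. We call $M$, or $C$, a *calculus* if (2.1) makes the free right $\mathcal A$-module $\Omega^1$ on the $dx^i$ a bimodule, and $d$ extends to $\mathcal A$ by the Leibniz rule.

For each point $x\in V$, define a product on $V^*$ by

$$e^i\circ e^j=M^{ij}_{kl}\,x^l\,e^k .\tag{2.2}$$

The Leibniz rule is compatible with $x^ix^j=x^jx^i$ exactly when this product is commutative. Left multiplication by $x^i$ is the operator $x^i+e^i\circ$, and these operators then commute exactly when the product is associative. So $M$ is a calculus if and only if (2.2) is commutative and associative for all $x$, as in [6].

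Write $M(v,x)\in V\otimes V$ for the tensor $M^{ij}_{kl}v^kx^l$. The characters of (2.2) are the non-zero solutions $v\in V$ of

$$M(v,x)=v\otimes v .\tag{2.3}$$

We call them the *steps* at $x$. Distinct steps are linearly independent. A calculus is *separable* if it has $n$ steps at some point. This means that the trace form of (2.2) is non-degenerate there, so it is an open condition on both $x$ and $M$. Conversely, any bilinear map $M$ with $n$ independent steps at a generic point is a calculus, since (2.2) is then generically isomorphic to $\mathbb C^n$. It is determined by its steps.

A step pairs with one-forms by $\langle dx^kf_k,v\rangle=v^kf_k(x)$, and (2.1) gives

$$\langle f\omega,v\rangle=f(x+v)\langle\omega,v\rangle,\qquad \langle df,v\rangle=f(x+v)-f(x).\tag{2.4}$$

A separable calculus is therefore a calculus of finite differences. For example, the first calculus of [3] has the steps $(q^{-1}-1)(x^1,0)$ and $(q^{-1}-1)(x^1,x^2)$.

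Some non-degeneracy is needed for a useful list. Every commutative associative algebra with structure constants $m^{ij}_k$ gives the calculus $M^{ij}_{kl}=m^{ij}_k\delta^1_l$. The unrestricted problem thus contains the classification of all such algebras, whose moduli have dimension of order $n^3$ [13].

## 3 Classification of Separable Calculi

### 3.1 Blocks

Let $\mathcal P_m$ be the space of polynomials in $t$ of degree at most $m$. We regard them as binary forms of degree $m$, so that $\infty$ may be a root. The Bezoutian of $f,g\in\mathcal P_m$ is

$$B(f,g)=\frac{f(s)g(t)-g(s)f(t)}{s-t}\in\mathcal P_{m-1}\otimes\mathcal P_{m-1}.$$

A *block* of degree $m\ge2$ consists of a linear map $x\mapsto p_x\in\mathcal P_m$ such that the $p_x$ have no common root in $\mathbb P^1$, together with a non-zero linear form $\xi$ on $V$. To each root $z$ of $p_x$ it assigns a vector $\pi(x,z)$ in $E=\mathcal P_{m-1}$. There are two types.

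* **Type I.** $\xi(x)$ is the coefficient of $t^m$ in $p_x$, and $\pi=p_x/(t-z)$.
* **Type II.** Here $m\ge3$ and $p_x=\xi(x)f+(\eta(x)t+\zeta(x))g$, where $\xi,\eta,\zeta$ are independent linear forms, $f$ is monic of degree $m$, and $g\in\mathcal P_{m-1}$. We put

$$\pi=\frac{p_x}{t-z}-\eta(x)g=\frac{\xi(x)}{g(z)}\,\frac{f(t)g(z)-g(t)f(z)}{t-z}.\tag{3.1}$$

In formulas covering both types, $\eta g$ is zero for type I. A block of degree one is a non-zero linear form $\xi$, with $E=\mathbb C$ and $\pi=\xi(x)$.

Let $c(\psi)$ be the coefficient of $t^{m-1}$ in $\psi\in E$. In all cases $c(\pi)=\xi(x)$. For generic $x$ the roots of $p_x$ are simple and the $m$ vectors $\pi$ form a basis of $E$. For type I this is Lagrange interpolation. For type II it follows from (3.1), since the Bezoutian of the coprime polynomials $f,g$ is an invertible matrix.

If $\psi=p_x/(t-z)$, then $B(p_x,\psi)=\psi\otimes\psi$. For type II we also have $B(p_x,g)=\xi B(f,g)+\eta\, g\otimes g$. It follows that $\pi\otimes\pi=N(\pi,x)$ for the bilinear map

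$$N(\psi,x)=B(p_x,\psi)-\eta(x)\bigl(\psi\otimes g+g\otimes\psi-c(\psi)B(f,g)\bigr).\tag{3.2}$$

For type I only the first term is present, and this is essentially the family of products in Example 1.3 of [10]. In degree one we put $N(\psi,x)=\xi(x)\psi$.

### 3.2 Gluing of the blocks

Take blocks $\alpha=1,\dots,r$ whose degrees $m_\alpha$ add up to $n$, and choose an identification $V=E_1\oplus\dots\oplus E_r$. Put $X_0=V\times\{0\}$. For each $\alpha$ in turn, choose a *parent* $\alpha'\in\{0,\dots,\alpha-1\}$ and a linear map $T_\alpha:V\to E_1\oplus\dots\oplus E_{\alpha-1}$ such that

$$H_\alpha\equiv\{(x,T_\alpha x):\xi_\alpha(x)=0\}\subset X_{\alpha'} .\tag{3.3}$$

Then let $X_\alpha\subset V\times V$ be the closure of the set of pairs $(x,v)$ with

$$v=T_\alpha x+\pi_\alpha(x,z).\tag{3.4}$$

The parents make the blocks into a tree with root $0$.

**Theorem 1.** *The vectors (3.4) are the steps of a separable calculus, whose matrix is given by (3.6) below. Every separable calculus is obtained in this way.*

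The choices allowed by (3.3) can be listed explicitly. We must know the linear subspaces of dimension $n-1$ in each $X_\alpha$, which we call its *sections*. For the root and for blocks of degree one, $X_\alpha$ is the graph of a linear map, and there is one section over every hyperplane of $V$. For $m\ge2$ put

$$Z=\{(x,\ell\otimes\psi)\in V\times(\mathcal P_1\otimes\mathcal P_{m-1}):\ \ell\psi=p_x\}.\tag{3.5}$$

This set is irreducible, being the image of the vector bundle $\{(x,z):p_x(z)=0\}$ over $\mathbb P^1$. Write a tensor as $Y=t\otimes Y_1+1\otimes Y_0$. The linear map $(x,Y)\mapsto(x,T_\alpha x+Y_1-\eta(x)g)$ identifies $Z$ with $X_\alpha$.

In a linear space of tensors of rank at most one, one of the two factors is fixed up to scale. So there are two kinds of sections.

* *First kind.* Fix $z_0\in\mathbb P^1$. Over the hyperplane $p_x(z_0)=0$, take the root $z=z_0$.
* *Second kind.* Suppose that a fixed form of degree $m-1$ divides $p_x$ for all $x$ in a hyperplane. Over that hyperplane, take the remaining root.

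In particular $H_\alpha$ is a section of $X_\alpha$, of the first kind with $z_0=\infty$ for type I, and of the second kind for type II.

We now construct $M$. Suppose that $M(v,x)$ has been defined for $v\in E_1\oplus\dots\oplus E_{\alpha-1}$, and that (2.3) holds on $X_0,\dots,X_{\alpha-1}$. By (3.3), there is a linear map $S_\alpha:V\to V\otimes V$ with

$$T_\alpha x\otimes T_\alpha x-M(T_\alpha x,x)=\xi_\alpha(x)\,S_\alpha x .$$

For $\psi\in E_\alpha$ we put

$$M(\psi,x)=N_\alpha(\psi,x)+T_\alpha x\otimes\psi+\psi\otimes T_\alpha x+c(\psi)\,S_\alpha x .\tag{3.6}$$

Since $c(\pi)=\xi_\alpha(x)$ and $N_\alpha(\pi,x)=\pi\otimes\pi$, the vectors (3.4) satisfy (2.3). The $n$ vectors so obtained are generically independent, because the construction is triangular. This proves the first half of Theorem 1.

### 3.3 Completeness

We use two classical results. The first is Hartshorne's theorem that the spectrum of a Cohen–Macaulay local ring is connected in codimension one [14]. The second is the theorem of del Pezzo and Bertini [11]. It says that an irreducible projective variety has degree at least one more than its codimension in its linear span. Equality holds only for linear spaces, quadrics, the Veronese surface and cones over it, and rational normal scrolls (cones included). A scroll of degree $m$ is the locus where a $2\times m$ matrix of linear forms has rank at most one. The dimension count below is of the kind used by Xambó for reducible varieties [12].

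Let $M$ be separable, and let $X\subset V\times V$ be the cone of all solutions $(x,v)$ of (2.3). By associativity, the ring defined by these equations is a free $\mathcal A$-module with basis $1,v^1,\dots,v^n$. It is therefore Cohen–Macaulay, and each irreducible component of $X$ has dimension $n$ and is finite over $V$. Moreover, $X$ meets $\{0\}\times V$ only at the origin.

By Hartshorne's theorem we can number the components $X_0=V\times\{0\},X_1,\dots,X_r$ so that each $X_\alpha$ meets an earlier $X_{\alpha'}$ in dimension $n-1$. Let $m_\alpha$ be the degree of $X_\alpha$ over $V$, which is also its projective degree. Let $\Lambda_\alpha$ be its linear span, and put $\Sigma_\alpha=\Lambda_0+\dots+\Lambda_\alpha$. Then

$$\dim\Lambda_\alpha\le n+m_\alpha-1,\qquad \dim(\Sigma_{\alpha-1}\cap\Lambda_\alpha)\ge n-1,\qquad \dim\Sigma_\alpha\ge n+m_1+\dots+m_\alpha .$$

The last inequality expresses the independence of the steps. The first two give $\dim\Sigma_\alpha\le\dim\Sigma_{\alpha-1}+m_\alpha$. By induction, all three are equalities.

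Hence $X_\alpha$ has minimal degree, and the linear space $H_\alpha=\Sigma_{\alpha-1}\cap\Lambda_\alpha$ lies in both $X_\alpha$ and $X_{\alpha'}$. It is the graph of a linear map over a hyperplane $\xi_\alpha=0$. Write $\Sigma_\alpha=V\times V_\alpha$, and extend this map to $T_\alpha:V\to V_{\alpha-1}$. The map $(x,v)\mapsto v-T_\alpha x$ sends $\Lambda_\alpha/H_\alpha$ isomorphically onto a complement $E_\alpha$ of $V_{\alpha-1}$ in $V_\alpha$.

It remains to show that the projection $X_\alpha\to\Lambda_\alpha/H_\alpha$ is the map $\pi$ of a block. This is clear in degree one, so let $m=m_\alpha\ge2$.

The variety $X_\alpha$ contains a linear space of codimension one. This excludes the Veronese case and quadrics of rank greater than four. Quadrics of rank three or four are scrolls. So there is a linear map $Y:\Lambda_\alpha\to\mathbb C^2\otimes\mathbb C^m$ such that $X_\alpha$ is the locus $\operatorname{rank}Y\le1$.

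The space $U=\Lambda_\alpha\cap(\{0\}\times V)$ has dimension $m-1$, and $Y$ has rank two at each of its non-zero points. Contraction with the points of $\mathbb P^1$ therefore gives a bundle map $U\otimes\mathcal O(-1)\to\mathbb C^m\otimes\mathcal O$ which is injective everywhere. Its cokernel is $\mathcal O(m-1)$. Taking sections, before and after twisting by $\mathcal O(1)$, identifies $\mathbb C^2\otimes\mathbb C^m$ with $\mathcal P_1\otimes\mathcal P_{m-1}$, and $Y(U)$ with the kernel of the multiplication map to $\mathcal P_m$.

Thus multiplication induces a linear map $x\mapsto p_x$ on $\Lambda_\alpha/U=V$, and $X_\alpha$ becomes the set (3.5). A common root of the $p_x$ would give an $n$-dimensional linear subspace of the irreducible variety $X_\alpha$, which is impossible.

If the section $H_\alpha$ is of the first kind, we choose $t$ so that $z_0=\infty$ and obtain type I. If it is of the second kind, then $p_x=\xi f+(\eta t+\zeta)g$. When $m=2$, we exchange the two tensor factors and return to the first kind. When $\xi,\eta,\zeta$ are dependent, the remaining root is constant on $\xi=0$, which is again the first kind. Otherwise we choose $t$ and the scale of $\xi$ so that $f$ is monic of degree $m$, and obtain type II.

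In either case, $(x,Y)\mapsto Y_1-\eta(x)g$ maps $\Lambda_\alpha$ onto $\mathcal P_{m-1}$, has kernel $H_\alpha$, and restricts to $\pi$ on $X_\alpha$. This completes the proof of Theorem 1.

## 4 Higher Order Forms

Applying $d$ to (2.1) gives

$$\rho^{ij}\equiv dx^i\,dx^j+C^{ij}_{kl}\,dx^k\,dx^l=0 .\tag{4.1}$$

Let $\Omega$ be the tensor algebra of the bimodule $\Omega^1$ modulo these relations. The calculus is *flat in degree $k$* if $\Omega^k$ is a free right $\mathcal A$-module of rank $\binom nk$. This is a real restriction, because moving a coordinate through $\rho^{ij}$ may produce new relations.

### 4.1 Forest calculi

Take a tree with root $0$. Its other vertices form a forest, and we call them blocks. We write $\alpha\preceq\beta$ if $\beta$ equals $\alpha$ or descends from it. Each block $\alpha$ has one of the four types below and a label $q_\alpha\neq0,\pm1$. A block of degree $m$ carries $m$ coordinates, namely $\xi=\xi_\alpha$ and $m-1$ others denoted by $y$. In the table, $q=q_\alpha$ and $z$ runs over the roots of $p$.

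| Type | Degree | Children | $p(t)$ | Own moves | Inherited action |
|---|---|---|---|---|---|
| J | $1$ | arbitrary | none | $\xi\to q\xi$ | $\xi\to q\xi$ |
| CG | $m\ge2$ | one child $\gamma$, with $q_\gamma=q$ | $\xi t^m+\sum_{k=1}^{m-1}y_kt^k+\xi_\gamma$ | $p\to\frac{qt-z}{t-z}\,p$ | $(\xi,y)\to(q\xi,qy)$ |
| CG′ | $2$ | one child $\gamma$, with $q_\gamma=q^{-1}$ | $\xi t^2+yt+\xi_\gamma$ | $p\to\frac{qt-z}{t-z}\,p$ | $(\xi,y)\to(q\xi,y)$ |
| AW | $2$ | none | $\xi t^2+yt+\xi$ | $(\xi,y)\to(q\xi,\,y-(q^2-1)\xi z)$ | none |

A *move* $\sigma$ of a block acts on its own coordinates by one of its own moves. It acts on the coordinates of each ancestor by the inherited action of that ancestor, and it fixes all other coordinates. There are $n$ moves in all.

The vectors $\sigma(x)-x$ have the form (3.4). Indeed, $1+T_\alpha$ is the inherited action on the ancestors. The own move minus the identity is an invertible linear image of the vector $\pi$ of degree one or of type I, taken at the other root in the case AW.

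Condition (3.3) is clear when the parent is the root or of type J. For a parent of type CG or CG′, the hyperplane is $p(0)=0$. On it, the inherited action is the own move with $z=0$ for CG, and the own move with the other root for CG′. So Theorem 1 gives a calculus, which we call a *forest calculus*.

The moves commute as locally defined maps. An own move of type CG or CG′ multiplies $\xi$ by $q$ and divides one root by $q$. The two moves of type AW multiply $\xi$ by $q$ and send the root $z$ to $q^{\pm1}z$. The move of a descendant sends $p(t)$ to $qp(t)$ for CG and to $q^{-1}p(qt)$ for CG′, and it therefore commutes with the own moves. A move of a block which is neither $\alpha$ nor a descendant of $\alpha$ leaves the polynomial of $\alpha$ unchanged.

**Theorem 2.** *For a separable calculus $M$ the following are equivalent.*

1. *There is a holomorphic family of calculi $C(h)=P+hM+O(h^2)$ which is flat in degree two for small $h\ne0$.*
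2. *The steps $v_1,\dots,v_n$ of $M$ commute as vector fields.*
3. *In suitable linear coordinates, $M$ is the derivative at $h=0$ of a forest calculus with labels $q_\alpha=e^{h\lambda_\alpha}$, $\lambda_\alpha\ne0$.*

*The forest calculi in (3) are flat in all degrees for small $h$.*

Semiclassical conditions for deforming differential forms were studied in general in [15, 16]. Condition (2) is analogous to the existence of canonical coordinates on a semisimple $F$-manifold [17]. The main content of the theorem is the complete solution (3) of this condition.

**Examples**

(1) Two blocks of type J in a chain, with coordinates $x,y$ and labels $q_1,q_2$, give

$$x\,dx=q_1\,dx\,x,\quad x\,dy=q_1\,dy\,x,\quad y\,dx=dx\,y+(q_1-1)\,dy\,x,\quad y\,dy=q_2\,dy\,y .\tag{4.2}$$

For $q_1=q_2=q^{-1}$ this is the first calculus of [3]. One entry of $C_{12}C_{23}C_{12}-C_{23}C_{12}C_{23}$ equals $(q_1-1)(q_2-q_1)(q_2+1)$. Flatness is thus strictly weaker than the YBE.

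(2) A block CG whose child is of type J gives

$$p(s)\,dp(t)-dp(t)\,p(s)=(q-1)\,\frac{s\,dp(t)\,p(s)-t\,dp(s)\,p(t)}{s-t},$$

which has the Cremmer–Gervais form [8].

(3) A single block AW, with $\xi=x$, gives the first three relations of (4.2) with $q_1=q$, and

$$y\,dy=q^2\,dy\,y-(q^2-1)(q+1)\,dx\,x .$$

Its moves shift $-y/x=z+z^{-1}$ along the Askey–Wilson lattice [18].

### 4.2 Paths and flatness

We describe forms by paths, as is done for calculi on graphs [19]. A path is a sequence $x_0=x,x_1,\dots,x_k$ in which each $w_i=x_i-x_{i-1}$ is a step at $x_{i-1}$. It defines the functional $w_k\otimes\dots\otimes w_1$ on the fibre at $x$ of the $k$-th tensor power of $\Omega^1$. By (2.4), left multiplication by $f$ acts on this functional by $f(x_k)$. If there are $n$ steps at each intermediate point, the $n^k$ paths form a basis of the dual fibre.

On a path $x,\ x+v,\ x+v+w$ we have $M(w,v)=w\otimes w-M(w,x)$. The relations (4.1) therefore take the value

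$$w\otimes v+v\otimes w+M(w,v)=(v+w)\otimes(v+w)-M(v+w,x),\tag{4.3}$$

which depends only on the two ends of the path.

*Proof of (1) ⇒ (2).* Near a generic point, the steps of $C(h)$ are $hv_i+O(h^2)$. The dual of the fibre of $\Omega^2$ is a subspace $K\subset\ker(1+C(h))$ of dimension $\binom n2$, invariant under left multiplication. For small $h$ this kernel has dimension at most $\binom n2$. So $K$ equals the kernel, and it tends to the space of antisymmetric tensors as $h\to0$.

Let $(ij)$ be the path which takes step $i$ and then step $j$. Paths with different unordered pairs $\{i,j\}$ have different endpoints for small $h$. The endpoints of $(ij)$ and $(ji)$ differ by $h^2[v_i,v_j]+O(h^3)$.

Suppose that $[v_i,v_j]\ne0$. Then no other path has the same endpoint as $(ij)$. The space $K$ contains an element close to $v_j\otimes v_i-v_i\otimes v_j$, and this element has a non-zero $(ij)$ component. By invariance, $K$ contains the path $(ij)$ itself. After division by $h^2$ this path tends to $v_j\otimes v_i$, which is not antisymmetric. This contradiction proves (2).

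*Proof of (3) ⇒ (1) and of the last assertion.* The steps of the forest calculus are $h$ times vectors which are holomorphic in $h$ and independent at $h=0$. By (2.3), $C(h)$ is holomorphic and $C(0)=P$.

By semicontinuity, the algebra generated by the $dx^i$ subject to (4.1) has dimension at most $\binom nk$ in each degree $k\le n+1$ for small $h$, and it vanishes in higher degrees. Hence $\Omega^k$ is generated by $\binom nk$ elements.

For each set of $k$ moves, form the alternating sum of the $k!$ paths obtained by performing them in all orders. Since the moves commute, exchanging two adjacent ones changes only one vertex of the path. By (4.3), the sum annihilates the ideal generated by the $\rho^{ij}$. These $\binom nk$ sums are independent, so the fibres of $\Omega^k$ have dimension at least $\binom nk$ on an open set. Therefore $\Omega^k$ is free of that rank.

### 4.3 Solution of the commutation condition

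We now prove (2) ⇒ (3). Write $M$ as in Theorem 1, and let $i\in\alpha$ mean that $v_i$ is a step of the block $\alpha$. With $D$ denoting the directional derivative, the hypothesis is $D_{v_i}v_j=D_{v_j}v_i$.

The differences $\delta_{jk}=v_j-v_k$ with $j,k\in\alpha$ span the constant subspace $U_\alpha=\ker c\subset E_\alpha$. Put $U=\bigoplus U_\alpha$. The average $\bar v_\alpha$ of the steps of $\alpha$ is linear in $x$, since $\sum_jp/(t-z_j)=p'$. From $D_{\delta_{jk}}v_i=D_{v_i}\delta_{jk}$ we get

$$D_uv_i\in U_\alpha\qquad\text{for all } i \text{ and all } u\in U_\alpha.\tag{4.4}$$

**The forms $\xi_\alpha$.** By (4.4), the $\bar v_\alpha$ induce commuting linear maps $L_\alpha$ on $V/U$. Put $L_0=0$. By (3.3), $L_\alpha x-L_{\alpha'}x=\xi_\alpha(x)e_\alpha$ for some $e_\alpha\in V/U$. The steps span $V$, so the $e_\alpha$ form a basis of $V/U$, and each $\xi_\alpha$ vanishes on $U$.

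The rank one maps $e_\alpha\otimes\xi_\alpha$ commute, which forces $\xi_\alpha(e_\beta)=0$ for $\alpha\ne\beta$. Hence $\lambda_\alpha\equiv\xi_\alpha(e_\alpha)\neq0$, and the $\xi_\alpha$ are coordinates on $V/U$. For $i\in\beta$,

$$D_{v_i}\xi_\alpha=\begin{cases}\lambda_\alpha\xi_\alpha&\text{if }\alpha\preceq\beta,\\0&\text{otherwise.}\end{cases}\tag{4.5}$$

Blocks of degree one are thus of type J. From now on fix a block $\alpha$ of degree $m\ge2$, and write $\xi,\lambda,p$ for its data. We put $\pi_j=\pi(x,z_j)$.

**Action of the other blocks.** Let $\beta\ne\alpha$ and $u\in U_\alpha$. For $i,i'\in\beta$, the vector $D_u(v_i-v_{i'})$ lies in $U_\alpha\cap U_\beta=0$. So $D_uv_i=\bar v_\beta(u)\equiv A_\beta u$, where $A_\beta$ is a constant endomorphism of $U_\alpha$. Therefore

$$D_{v_i}\delta_{jk}=A_\beta\,\delta_{jk}\qquad(i\in\beta\neq\alpha;\ j,k\in\alpha).\tag{4.6}$$

It also follows that $X_\beta$ is invariant under translation by $(u,A_\beta u)$. Its only point over $u$ is then $A_\beta u$. All the $\xi_\beta$ vanish at $u$, so $(u,T_\beta u)$ lies in both $X_\beta$ and $X_{\beta'}$. Starting from $A_0=0$ and going down the tree, we obtain

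$$A_\beta=0\ \text{ unless }\alpha\preceq\beta,\qquad T_\alpha|_{U_\alpha}=0,\qquad A_\beta=T_\gamma|_{U_\alpha}\ \text{ if }\gamma'=\alpha,\ \gamma\preceq\beta .\tag{4.7}$$

**Blocks of degree $m\ge3$.** For both types, $\delta_{jk}=(z_j-z_k)\,p/((t-z_j)(t-z_k))$. Each root of $p$ is a simple root of one of these polynomials. So if $A_\beta$ in (4.6) is a scalar, then $v_i$ leaves all the roots fixed, and $p_{v_i}=A_\beta\,p_x$.

In particular, $p_{v_i}=0$ for $i\in\beta$ unless $\alpha\preceq\beta$. By (3.3), $p_{T_\alpha x}$ vanishes on $\xi=0$, and so it is a fixed polynomial times $\xi(x)=c(\pi_j)$. There is therefore a linear map $\Phi:E_\alpha\to\mathcal P_m$ with $p_{v_j}=\Phi(\pi_j)$ for $j\in\alpha$. Since $T_\alpha\delta_{jk}=0$, the hypothesis and (4.5) give

$$D_{v_j}\pi_k=D_{v_k}\pi_j,\qquad c(D_{v_j}\pi_k)=\lambda\xi\ne0 .\tag{4.8}$$

We first exclude type II. By (3.1), after a linear change of $E_\alpha$ we have $\pi_k=\xi\,e(z_k)/g(z_k)$, where $e(z)=(1,z,\dots,z^{m-1})$ and $c(e(z))=g(z)$. This description holds in any fractional linear coordinate $t$. For $j\neq k$, the vector in (4.8) lies in the span of $e(z_j),e'(z_j)$ and in the span of $e(z_k),e'(z_k)$. For $m\ge4$ these spans meet in zero, a contradiction.

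For $m=3$ they meet in the line through $e(z_k)+\frac12(z_j-z_k)e'(z_k)$. Let $g(z,z')$ be the polarization of $g$. Then (4.8) gives

$$D_{v_j}z_k=\frac{\lambda(z_j-z_k)\,g(z_k)}{2g(z_j,z_k)} .$$

We may normalize $(f,g)$ to $(t^3,1)$ or $(t^3+1,t)$, according as the binary form $g$ has a double root or not. Let $z_l$ be the third root. From $p_{v_j}(z_k)=-p'(z_k)D_{v_j}z_k$ we find

$$\Phi(\pi_j)(z_k)=\frac{\lambda\,\xi\,(z_j-z_k)^2(z_k-z_l)\,g(z_k)}{2\,g(z_j,z_k)} .$$

Here $z_j,z_k$ are independent variables. The left side is $\xi/g(z_j)$ times a polynomial in them, of degree at most two in $z_j$. In the first normalization $z_l=-z_j-z_k$, and the right side is cubic in $z_j$. In the second, $z_l=-1/(z_jz_k)$, and the right side has a pole along $z_j+z_k=0$. Both are impossible.

So the block is of type I. Differentiating $(t-z_k)\pi_k=p$ gives $(D_{v_j}\pi_k)(z_l)=\Phi(\pi_j)(z_l)/(z_l-z_k)$ for $l\ne k$. For distinct $j,k,l$, equation (4.8) then says that the functional $\psi\mapsto\Phi(\psi)(z_l)$ annihilates

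$$(z_l-z_j)\pi_j-(z_l-z_k)\pi_k=\frac{(z_k-z_j)(t-z_l)\,p}{(t-z_j)(t-z_k)} .$$

As $j,k$ vary, these polynomials span $(t-z_l)^2\mathcal P_{m-3}$. Since $z_l$ is not constant, $\Phi$ is a first order differential operator,

$$\Phi(\psi)=\ell\,\psi-\kappa\,\psi',$$

with polynomial coefficients $\ell=\Phi(1)$ and $\kappa=t\Phi(1)-\Phi(t)$.

By (4.5), the coefficient of $t^m$ in $\Phi(\psi)$ is $\lambda c(\psi)$. Taking $\psi=t^{m-1}$ and $\psi=t^{m-2}$, we get $\ell=\ell_1t+\ell_0$ and $\kappa=\kappa_2t^2+\kappa_1t+\kappa_0$, with $\lambda=\ell_1-(m-1)\kappa_2$. For $j\ne k$ it follows that $D_{v_j}z_k=\kappa(z_k)/(z_k-z_j)$.

The coefficient of $t^{m-2}$ in $\pi_k$ is $\xi z_k$ plus the coefficient of $t^{m-1}$ in $p$. Up to terms independent of $j$ and $k$, its derivative along $v_j$ is therefore

$$\xi\Bigl((\lambda+\kappa_2)z_j+\lambda z_k+\frac{\kappa(z_k)}{z_k-z_j}\Bigr).$$

By (4.8) this is symmetric in $j$ and $k$, which means

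$$2\kappa_2z_jz_k+\kappa_1(z_j+z_k)+2\kappa_0=0 .$$

Subtracting the same equation with $l$ in place of $k$ gives $2\kappa_2z_j+\kappa_1=0$. As $z_j$ is not constant, $\kappa=0$. After a translation of $t$ we arrive at

$$p_{v_j}=\lambda\,\frac{t\,p_x}{t-z_j}\qquad(j\in\alpha).\tag{4.9}$$

Thus $x\mapsto p_x$ maps $U_\alpha$ isomorphically onto $t\mathcal P_{m-2}$. The linear form $p_x(0)$ is non-zero, so this map is onto $\mathcal P_m$. The form $p_x(0)$ vanishes on all steps except those of the proper descendants of $\alpha$. Hence $\alpha$ has a child $\gamma$.

Since $p$ is onto and $m\ge3$, the section $H_\gamma$ of $X_\alpha$ is of the first kind, and $\xi_\gamma$ is proportional to $p_x(z_0)$. But $\xi_\gamma$ vanishes on $U_\alpha$ and is independent of $\xi$, so $z_0=0$. The child is therefore unique, and we normalize $\xi_\gamma=p_x(0)$.

Putting $z_j=0$ in (4.9) and using (4.7), we get $A_\beta=\lambda$ for all proper descendants $\beta$. Their steps satisfy $p_{v_i}=\lambda p_x$, and the constant term gives $\lambda_\gamma=\lambda$. This is the derivative of the type CG.

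**Blocks of degree two.** Let $U_\alpha=\mathbb Ce$. The two steps are $v_\pm=\bar v_\alpha x\pm\sqrt{Q(x)}\,e$, where $Q$ is a quadratic form which is not a square. The $A_\beta$ are now numbers, and we define $A_\alpha$ by $\bar v_\alpha e=A_\alpha e$. Equation (4.6) and $[v_+,v_-]=0$ give

$$D_{\bar v_\beta}Q=2A_\beta Q\ \text{ for all }\beta,\qquad D_uQ=0\ \text{ for }u\in U_\beta,\ \beta\ne\alpha.\tag{4.10}$$

The points of $X_\alpha$ over $e$ are $(A_\alpha\pm\sqrt{Q(e)})\,e$. By (4.7), they include $0$, and also $A_\gamma e$ for each child $\gamma$. Hence

$$Q(e)=A_\alpha^2,\qquad A_\gamma\in\{0,2A_\alpha\}.$$

By (4.10), the polarization $Q(x,e)$ vanishes on $U_\beta$ for $\beta\ne\alpha$, and $Q(\bar v_\beta x,e)=A_\beta Q(x,e)$ for all $\beta$. Suppose that $A_\alpha=0$. Then all the $A_\beta$ vanish, and $Q(\cdot,e)$ vanishes on $U$ and on every $\bar v_\beta x$, so it is zero. But then $Q$ is constant in all directions, which is impossible.

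So $A_\alpha\ne0$, and we put $y=Q(x,e)/A_\alpha^2$. Then $y(e)=1$, $D_{\bar v_\beta}y=A_\beta y$, and $Q=A_\alpha^2(y^2-Q')$ for a non-zero quadratic form $Q'$ on $V/U$.

On the hyperplane $\xi=0$, and on $\xi_\gamma=0$ for each child $\gamma$, the variety $X_\alpha$ has a section. So $Q$ is a square there, which forces $Q'$ to vanish there. Hence $Q'=4\xi\theta$ for a linear form $\theta$ on $V/U$, and $\theta$ is proportional to $\xi_\gamma$ for each child.

By (4.10), $\theta$ is a common eigenvector of the $L_\beta$. By (4.5), it is a multiple of a single coordinate $\xi_\nu$, and

$$\lambda\,[\alpha\preceq\beta]+\lambda_\nu\,[\nu\preceq\beta]=2A_\beta\qquad\text{for all }\beta,$$

where a bracket is $1$ or $0$ according as the statement holds or not. Taking $\beta=\nu$ shows that $\alpha\preceq\nu$. There are two cases.

* If $\nu=\alpha$, there is no child and $A_\alpha=\lambda$. After rescaling $y$, we have $D_{v_\pm}y=\lambda\bigl(y\pm\sqrt{y^2-4\xi^2}\bigr)$. This is the derivative of the type AW.
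* Otherwise $\nu$ is the unique child $\gamma$, and $2A_\alpha=\lambda$. We normalize $\xi_\gamma=\theta$, so that $D_{v_\pm}y=\frac\lambda2\bigl(y\pm\sqrt{y^2-4\xi\xi_\gamma}\bigr)$. Either $A_\gamma=\lambda$ and $\lambda_\gamma=\lambda$, or $A_\gamma=0$ and $\lambda_\gamma=-\lambda$. These are the derivatives of the types CG and CG′.

For each block, the forms $y$ (the middle coefficients of $p$ when $m\ge3$) are coordinates on $U_\alpha$ and vanish on the other $U_\beta$. Together with the $\xi_\alpha$ they are coordinates on $V$. We have found the derivative of each of them along each step, and the result is the derivative of a forest calculus. Theorem 2 is proved.

## 5 QATG Covariant Calculi

The QATG of [3] is the Hopf algebra generated by $a,b,b^{-1}$, with

$$ab=qba,\qquad \Delta(a)=a\otimes1+b\otimes a,\qquad \Delta(b)=b\otimes b .$$

We assume $q\ne0,\pm1$. Write $x=(x',y)$ with $x'=(x^1,\dots,x^{n-1})$, and put $\xi=x^1$. The action of [3] extends to $n$ dimensions by

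$$\varphi(x')=x',\qquad \varphi(y)=a\,\xi+b\,y,\tag{5.1}$$

and by the same formulas for the differentials. The elements $a,b$ commute with coordinates and differentials. A calculus is *covariant* if $\varphi$ preserves (2.1).

**Theorem 3.**

1. *For $n=2$ the two calculi of [3] are the only covariant ones, separable or not.*
2. *A separable calculus is covariant if and only if the $n+1$ solutions $(v',w)$ of (2.3), zero included, have the following form. Each $v'$ depends only on $x'$. Two of the solutions are $(Rx',0)$ and $(Rx',\mu y)$, with $R$ linear. All the others satisfy $w/y=\xi(v')/\xi(x')\in\{0,\mu\}$. Finally, either*
$$\text{(A)}\ \ \mu=q-1,\ \ \xi R=0,\qquad\text{or}\qquad\text{(B)}\ \ \mu=q^{-1}-1,\ \ \xi R=\mu\xi .$$
3. *A forest calculus is covariant in suitable linear coordinates if and only if it has a block of type J with exactly one child such that either (A) both have the label $q$, and the parent of the block is the root or of type J, or (B) both have the label $q^{-1}$, and the child is of type J.*

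*Proof.* Setting $a=0$ and $b$ equal to a non-zero number shows that the relations are homogeneous in $y$. They consist of a calculus $M'$ in the variables $x'$, and of

$$x^i\,dy-dy\,x^i=y\,dx^i-dx^i\,y=dy\,(Rx')^i+(S\,dx')^i\,y\quad(i<n),\qquad y\,dy=(1+\mu)\,dy\,y,\tag{5.2}$$

for some matrices $R,S$ and a number $\mu$. Associativity of $e^i\circ e^n\circ e^n$ gives $SR=0$.

Now apply $\varphi$ to (5.2). In the first relations, the coefficient of $a$ gives

$$(1\otimes\xi)\,M'(v',x')=\xi(v')\,Rx'+\xi(x')\,Sv'.\tag{5.3}$$

In the last relation, the coefficient of $ba$ gives $q\,\xi\,dy+y\,d\xi=(1+\mu)(q\,d\xi\,y+dy\,\xi)$. By (5.2), this is equivalent to

$$\xi R=r_0\,\xi,\qquad \xi S=s_0\,\xi,\qquad r_0=\frac{1+\mu-q}{1+q},\qquad s_0=\frac{q(1+\mu)-1}{1+q}.\tag{5.4}$$

Since $r_0+s_0=\mu$, the condition from $a^2$ follows from (5.3). So homogeneity, (5.3) and (5.4) together are equivalent to covariance. From $SR=0$ we get $r_0s_0=0$, which is the alternative (A) or (B). For $n=2$ all the coefficients are now fixed, and they give the two calculi of [3]. This proves (1).

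For a calculus of the form (5.2) with $\mu\ne0$, and for $y\neq0$, equation (2.3) reads

$$M'(v',x')=v'\otimes v',\qquad w\in\{0,\mu y\},\qquad Sv'=\frac wy\,(v'-Rx').$$

The first equation has at most $n$ solutions, and only $v'=Rx'$ can occur with both values of $w$. In the separable case, therefore, $Rx'$ occurs twice, and the $n$ vectors $v'$ span $\mathbb C^{n-1}$. Evaluated on these vectors, (5.3) becomes

$$\Bigl(\xi(v')-\frac wy\,\xi(x')\Bigr)(v'-Rx')=0 .$$

This proves that the form stated in (2) is necessary.

Conversely, solutions of that form are invariant under the scaling of $y$. So the calculus has the form (5.2), with the same $R$ and $\mu$. The last two displayed formulas show that (5.3) and $\xi S=s_0\xi$ hold on all the $v'$, and hence identically. This proves (2).

For (3), note that by (2) every move multiplies $\xi$ and $y$ by constants. A form with this property vanishes on $U$, and it is then a multiple of a single coordinate of $V/U$. So $\xi$ and $y$ are multiples of some $\xi_\alpha$ and $\xi_\beta$, with $q_\alpha=q_\beta=1+\mu$.

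Exactly one move changes $y/\xi$. Hence one of $\alpha,\beta$ is of type J and has the other as its only child. The parent of the pair is $\beta$ in case (A) and $\alpha$ in case (B). The two linear solutions agree on $y=0$, so they belong to $\beta$ and $\beta'$, and each of these is therefore of type J or the root. This gives the conditions in (3). Conversely, under those conditions the table of §4.1 shows that (2) holds, with $y=\xi_\beta$, $\xi=\xi_\alpha$, and $x'$ the forest coordinates other than $y$. ∎

## 6 Conclusions

We have classified the separable calculi on $n$ commuting coordinates for all $n$. They correspond to trees of rational normal scrolls, and their matrices are given by (3.6). Among them, the first order terms of flat deformations of the de Rham complex are the labelled forests with blocks J, CG, CG′ and AW. Each forest integrates to a calculus which is flat in all degrees. A forest with $n$ blocks of type J carries $n$ independent deformation parameters, and the YBE need not hold.

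The two calculi of Aizawa and Sato on the commutative plane are the chain of two blocks of type J with equal labels, read in its two directions. They are the only QATG covariant calculi on that plane. In higher dimensions, Theorem 3 shows how this chain must sit inside a larger calculus for the covariance to persist.

Two restrictions should be kept in mind. Theorem 1 does not cover non-separable calculi, which include all finite dimensional commutative algebras. Theorem 2 classifies the first order terms and gives one flat deformation for each, but it does not say that this deformation is unique. It remains open to find all flat calculi far from the classical one, and to determine the full quantum symmetry group of a general forest calculus.
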